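\documentclass[10pt,journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\ZZ}{\boldsymbol{Z}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Strong Converse and Limiting Capacity Region of\\
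Gaussian Interference Networks under Maximal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong converse for Gaussian interference networks with
deterministic codes and the maximal error criterion, for any number of users
and any cross gains. This includes every Gaussian interference channel and
every Gaussian multiple-access channel. For all $0<\e<1$ the $\e$-capacity
region equals one limiting expression, in which mutual information is
minimized over the couplings of the inputs. If the rates exceed this region
by $\Delta$, then at every block length $n$ some message tuple is decoded
correctly with probability at most $\exp(-n\Delta^2/(4R_{\max}))$, where
$R_{\max}$ is the largest rate. The expression and an exponential strong
converse extend to a class of discrete networks that contains almost every
discrete memoryless multiple-access channel.
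\end{abstract}

\section{Introduction}

This paper shows that the maximal-error capacity region of a Gaussian
interference network does not depend on the permitted error probability
$\e\in(0,1)$, and gives a limiting expression for the region. Under the
maximal error criterion, every message tuple must be decoded reliably.
Encoders are deterministic throughout.

With several senders, maximal error and average error lead to different
problems. For average error, Ahlswede~\cite{A71} found the capacity region of
the multiple-access channel and a limiting expression for the interference
channel. Dueck~\cite{D78} showed that the maximal-error region can be
strictly smaller. That region is unknown even for the two-user Gaussian
multiple-access channel~\cite[footnote 1]{FT16}. Ahlswede and
Cai~\cite{AC02} determined its list-decoding version for a class of
deterministic channels.

The average-error strong converse was proved for the discrete multiple-access
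channel in~\cite{D81}\cite{A82} and for the Gaussian one in~\cite{FT16}; see
\cite{HY26} for a recent treatment of $K$ users. For interference channels it
is known under very strong~\cite{LTM15} and strong
interference~\cite{FT16}\cite{KK19}. These theorems, like the maximal-error
bound of Wei and Kosut~\cite{WK21}, compare a code with the
\emph{average}-error region. They do not say what happens at rates between
the two regions. To our knowledge, whether the maximal-error region depends
on $\e$ has remained open for the Gaussian multiple-access channel and for
the general Gaussian interference channel. Theorems~\ref{thm:region}
and~\ref{thm:exponent} answer this question. They do not give a single-letter
region, and they do not settle the average-error strong converse for weak
interference.

The proof turns a bad code into a good one. First, a code whose worst success
probability is not exponentially small has small equivocation under every
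joint distribution of the messages. This step is the reverse
hypercontractivity argument of Liu, van Handel and Verd\'u~\cite{LHV20}.
Second, we use that code as the alphabet of an outer code, which is a subset
of one bin of a random hash function~\cite{C75}. The receiver forms a list
and tests its members against one another in pairs. In a Gaussian network,
one extra channel use per inner block makes such tests possible.

The difficulty in the second step is that the list and the tests depend on
the same noise. We choose the hash function so that, for every transmitted
tuple, few codewords are likely to enter the list, and all the others
together enter it with exponentially small probability. The union bound over
the tests then runs over a small set that does not depend on the noise.
Two-step decoding, and random selection that works for exponentially many
input sequences at once, come from work on arbitrarily varying
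channels~\cite{A80}\cite{CK81}. Splitting collision probabilities at a
threshold is also the device behind the strong hash property of Muramatsu and
Miyake~\cite{MM10}. There the probability is over the hash function, and here
it is over the noise.

\section{Definitions and Notations}

Logarithms are natural, and $[a]^+\equiv\max\{a,0\}$. Sequences are written
in boldface. The conditional entropy of the joint type of $(\uu,\yy)$ is
denoted by $H(\uu|\yy)$.

A network has senders $k=1,\ldots,K$ and receivers $j=1,\ldots,J$, joined by
a memoryless channel without feedback. Receiver $j$ demands the messages of a
non-empty set $\D_j$ of senders, and every message is demanded by some
receiver. The interference channel has $J=K$ and $\D_j=\{j\}$. The
multiple-access channel has $J=1$ and $\D_1=\{1,\ldots,K\}$.

A \emph{code} of length $n$ has deterministic encoders $\varphi_k$, which map
$\{1,\ldots,M_k\}$ to admissible input sequences, and deterministic decoders
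$\psi_{jk}$ for $k\in\D_j$. Its \emph{worst success probability} is
\[
 p\equiv\min_{m_1,\ldots,m_K}
 \Pr\bigl\{\psi_{jk}(\YY_j)=m_k\text{ for all $j$ and $k\in\D_j$}
 \bigm| m_1,\ldots,m_K\text{ are sent}\bigr\},
\]
and its maximal error is $1-p$. A non-negative vector $R=(R_1,\ldots,R_K)$ is
\emph{$\e$-achievable} if, for every $\delta>0$ and all large $n$, some code
has $\log M_k\geq n(R_k-\delta)$ for all $k$ and $p\geq1-\e$. The set of
these vectors is denoted by $\C(\e)$.

Let $Q=(Q_1,\ldots,Q_K)$ be finitely supported distributions on input
sequences of length $n$. Let $\Pi(Q)$ be the set of their couplings, that is,
the joint distributions of $(\XX_1,\ldots,\XX_K)$ with marginals
$Q_1,\ldots,Q_K$. With $\YY_j$ denoting the resulting output, put
\begin{equation}
 I_k(Q)\equiv\min_{j:\,k\in\D_j}\ \inf_{\pi\in\Pi(Q)}I_\pi(\XX_k;\YY_j).
 \label{eq:I}
\end{equation}

\begin{df}
The region $\R$ is the closure of the set of non-negative vectors $R$ for
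which there are $n$ and $Q$, supported on admissible sequences of length $n$,
such that $R_k\leq I_k(Q)/n$ for all $k$. For a non-negative vector $R$, let
\[
 \Delta(R)\equiv\min\{d\geq0:([R_k-d]^+)_k\in\R\},
 \qquad R_{\max}\equiv\max_kR_k.
\]
\end{df}

The region $\R$ contains the origin and is closed under decreasing
coordinates. Hence $\Delta(R)\leq R_{\max}$, and $\Delta(R)>0$ exactly when
$R\notin\R$.

\section{Hashing with Small Collision Probabilities}

The two lemmas of this section are proved in Appendix~\ref{app:hash}. The
first finds one hash function that spreads many weight functions evenly over
its bins.

\begin{lem}
\label{lem:hash}
Let $\U$ be a finite set and $V\geq1$. Let $\F$ be a finite non-empty family
of functions $w:\U\to[0,1]$, each with $\sum_uw(u)\leq V$. Put
$B\equiv\lceil V\rceil$. Then there is $A:\U\to\{1,\ldots,B\}$ such that
\[
 \sum_{u:\,A(u)=b}w(u)\leq2+\log(B|\F|)
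 \qquad\text{for all $b$ and all $w\in\F$.}
\]
\end{lem}

In the second lemma, $a(\uu)$ should be read as the probability that $\uu$
enters a receiver's list. There will be one function $a$ for each transmitted
tuple and receiver.

\begin{lem}
\label{lem:code}
For a finite set $\X$ and $\eta,\kappa>0$, there are $\beta,\tau>0$ with the
following property. Let $N\geq1$, let $\U\subset\X^N$ be non-empty, and let
$1\leq V\leq e^{\kappa N}$. Let $\A$ be a family of at most $e^{\kappa N}$
functions $a:\U\to[0,1]$, each with $\sum_{\uu}a(\uu)\leq V$. Then there is
$\C\subset\U$ such that:
\begin{enumerate}
\item $|\C|\geq|\U|/(2\tau NVe^{\eta N})$;
\item distinct members of $\C$ differ in more than $\beta N$ positions;
\item for every $a\in\A$, the set
$\cH(a)\equiv\{\uu\in\C:a(\uu)\geq e^{-\eta N}\}$ satisfies
\begin{equation}
 |\cH(a)|\leq\tau N,
 \qquad
 \sum_{\uu\in\C\setminus\cH(a)}a(\uu)\leq\tau Ne^{-\eta N}.
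 \label{eq:split}
\end{equation}
\end{enumerate}
\end{lem}

\section{Gaussian Interference Networks}

In a Gaussian network, receiver $j$ observes
\[
 \YY_j=\sum_{k=1}^Kg_{jk}\xx_k+\ZZ_j,
\]
where $\ZZ_j$ is a standard Gaussian vector in $\Real^n$. The real gains
satisfy $g_{jk}\neq0$ for $k\in\D_j$ and are otherwise arbitrary. A sequence
$\xx_k\in\Real^n$ is admissible if $\|\xx_k\|^2\leq nP_k$, where $P_k>0$.

\begin{thm}
\label{thm:region}
For every Gaussian network,
\[
 \C(\e)=\R\qquad\text{for all }0<\e<1.
\]
Moreover, for $R\in\R$ and $\delta>0$ there is $c>0$ such that, for all large
$n$, some code has $\log M_k\geq n(R_k-\delta)$ for all $k$ and maximal error
at most $e^{-cn}$.
\end{thm}

\begin{thm}
\label{thm:exponent}
For every Gaussian network, every $R\notin\R$ and every $n\geq1$, each code
of length $n$ with $\log M_k\geq nR_k$ for all $k$ satisfies
\[
 p\leq\exp\left(-\frac{n\Delta(R)^2}{4R_{\max}}\right).
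\]
\end{thm}

\begin{rem}
Replacing the infimum in (\ref{eq:I}) by the value at the product coupling
gives Ahlswede's form of limiting expression for the average-error
region~\cite{A71}. Passing to maximal error thus replaces independent inputs
by their worst coupling.
\end{rem}

\begin{rem}
For fixed $\e$, Theorem~\ref{thm:exponent} says that the rates of a code with
maximal error $\e$ exceed $\R$ by at most
$2\sqrt{R_{\max}\log(1/(1-\e))/n}$. The constant $4$ in the theorem cannot be
lowered, even for one user. To see this, let $C=\frac12\log(1+P)$ and
$v=P(P+2)/(2(1+P)^2)$, and let $\Phi$ be the standard normal distribution
function. By~\cite[Theorem 54]{PPV10}, there are codes with maximal error at
most $\e$ and $\log M=nC+\sqrt{nv}\,\Phi^{-1}(\e)+o(\sqrt n)$. Letting
$n\to\infty$ and then $\e\to1$ shows that the constant is at least $2v/C$,
which tends to $4$ as $P\to0$.
\end{rem}

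The converse rests on the next lemma, which adapts the sharpened Fano
inequality of~\cite{LHV20} to arbitrary couplings. It is proved in
Appendix~\ref{app:fano}.

\begin{lem}
\label{lem:fano}
Take a code for a Gaussian network with $p>0$, and let $0<\theta<1$. Let
$Q_k$ be the distribution of $\varphi_k(U_k)/\sqrt{1-\theta}$, where $U_k$ is
a uniform message. Then
\[
 I_k(Q)\geq\log M_k-\frac1\theta\log\frac1p\qquad\text{for all }k.
\]
\end{lem}

The scaled codewords may violate the power constraint. The following lemma,
proved in Appendix~\ref{app:product}, lets us repair this by adding silent
channel uses.

\begin{lem}
\label{lem:product}
Let $Q^m\equiv(Q_1^m,\ldots,Q_K^m)$ consist of the $m$-fold products. Then
$I_k(Q^m)\geq mI_k(Q)$. Consequently, if $\nu\geq n$ is real and each $Q_k$
is supported on $\{\xx\in\Real^n:\|\xx\|^2\leq\nu P_k\}$, then
$(I_k(Q)/\nu)_k\in\R$.
\end{lem}

\section{Extension to Discrete Memoryless Networks}

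Now let the alphabets $\X_k$ and $\Y_j$ be finite, and let every input
sequence be admissible. Write $W_j(y|x)$ for the channel to receiver $j$,
where $x=(x_1,\ldots,x_K)$, and put $x_{\D_j}\equiv(x_k)_{k\in\D_j}$.

\begin{df}
The network is \emph{separable} if, for every $j$, the convex hulls of the
sets
\[
 \{W_j(\cdot|x):x_{\D_j}=s\},\qquad s\in\textstyle\prod_{k\in\D_j}\X_k,
\]
are pairwise disjoint.
\end{df}

A multiple-access channel is separable exactly when its rows $W_1(\cdot|x)$
are distinct. This holds for almost every channel with at least two output
letters. Any network with linearly independent rows at each receiver is also
separable.

The next theorem is the coding theorem behind all our results.

\begin{thm}
\label{thm:coding}
Let the network be separable, and let $Q_k$ be a distribution on $\X_k$ for
each $k$. For every $\delta>0$ there is $c>0$ such that, for all large $N$,
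some code of length $N$ has $\log M_k\geq N(I_k(Q)-\delta)$ for all $k$ and
maximal error at most $e^{-cN}$.
\end{thm}

\begin{thm}
\label{thm:discrete}
For a separable network, $\C(\e)=\R$ for all $0<\e<1$. Moreover, with
$b\equiv\max_j|\Y_j|$, every code of length $n$ with $\log M_k\geq nR_k$ for
all $k$ satisfies
\[
 p\leq\exp\left(-\frac{n\min\{\Delta(R),b\}^2}{4b}\right).
\]
\end{thm}

The discrete counterpart of Lemma~\ref{lem:fano} is the following. It does
not need separability, and it is also proved in Appendix~\ref{app:fano}.

\begin{lem}
\label{lem:fano-d}
Take a code of length $n$ for a discrete network with $p>0$, and let
$0<\theta<1$. Let $Q_k$ be the distribution of $\varphi_k(U_k)$, where $U_k$
is a uniform message. Then
\[
 I_k(Q)\geq\log M_k-\frac1\theta\log\frac1p-n\theta b
 \qquad\text{for all }k.
\]
\end{lem}

The last lemma reduces a Gaussian network to a separable one. Its proof is in
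Appendix~\ref{app:separate}.

\begin{lem}
\label{lem:separate}
In a Gaussian network, let $Q$ be finitely supported on admissible sequences
of length $n$, and let $\delta>0$. One can append a symbol to each sequence
in these supports, and quantize each output in $\Real^{n+1}$ to finitely many
values, so that:
\begin{enumerate}
\item the extended sequences are admissible;
\item the resulting discrete network, with input alphabets
$\mathrm{supp}\,Q_k$, is separable;
\item its value of (\ref{eq:I}) at $Q$ is at least $I_k(Q)-\delta$ for all
$k$.
\end{enumerate}
\end{lem}

\begin{rem}
Suppose that each decoder may output a list of at most $\ell$ messages. The
proofs of Lemmas~\ref{lem:fano} and~\ref{lem:fano-d} then hold with
$\log(M_k/\ell)$ in place of $\log M_k$, after dividing the kernel $q$ by
$\ell$. Hence lists of size $e^{o(n)}$ do not enlarge the maximal-error
region of a Gaussian or separable network.
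\end{rem}

\section{Proof of Theorems}

We prove Theorems~\ref{thm:exponent} and~\ref{thm:coding} first and deduce
the other two.

\subsection{Proof of Theorem \ref{thm:exponent}}

We may assume $p>0$. Put $E\equiv\frac1n\log\frac1p$, fix $0<\theta<1$, and
take $Q$ from Lemma~\ref{lem:fano}. The sequences in the support of $Q_k$
have squared norm at most $\nu P_k$, where $\nu\equiv n/(1-\theta)$.
Lemmas~\ref{lem:fano} and~\ref{lem:product} give
\begin{equation}
 \bigl((1-\theta)[R_k-E/\theta]^+\bigr)_k\in\R.
 \label{eq:key}
\end{equation}
This holds for any non-negative $R$ with $\log M_k\geq nR_k$ for all $k$.
Since
\[
 (1-\theta)[R_k-E/\theta]^+\geq[R_k-\theta R_{\max}-E/\theta]^+,
\]
we obtain $\Delta(R)\leq\theta R_{\max}+E/\theta$. Choose
$\theta=\Delta(R)/(2R_{\max})$, which lies in $(0,1/2]$. Then
$E\geq\Delta(R)^2/(4R_{\max})$. \done

\subsection{Proof of Theorem \ref{thm:coding}}

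Put $\eta\equiv\delta/5$ and
\[
 h_k\equiv\max_{j:\,k\in\D_j}\ \max_{\pi\in\Pi(Q)}H_\pi(X_k|Y_j),
\]
so that $I_k(Q)=H(Q_k)-h_k$. Choose types $Q_k^{(N)}$ of length $N$
converging to $Q_k$, and let $\U_k\subset\X_k^N$ be their type classes. For
$k\in\D_j$ and $\yy\in\Y_j^N$, define the list
\[
 \Lambda_{jk}(\yy)\equiv\{\uu\in\U_k:H(\uu|\yy)\leq h_k+\eta\}.
\]
By Lemma~\ref{lem:types}, for all large $N$ and all $\yy$,
\begin{equation}
 |\U_k|\geq e^{N(H(Q_k)-\eta)},
 \qquad
 |\Lambda_{jk}(\yy)|\leq V_k\equiv e^{N(h_k+2\eta)}.
 \label{eq:sizes}
\end{equation}

\emph{Codebooks.} For $\xx=(\xx_1,\ldots,\xx_K)\in\U_1\times\cdots\times\U_K$
and $k\in\D_j$, define
\[
 a_{\xx jk}(\uu)\equiv
 \Pr\{\uu\in\Lambda_{jk}(\YY_j)\mid\xx\text{ is sent}\},
 \qquad\uu\in\U_k.
\]
By (\ref{eq:sizes}), each of these functions has sum at most $V_k$. For each
$k$, the number of these functions and $V_k$ are both at most $e^{\kappa N}$,
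where $\kappa$ does not depend on $N$. The functions are indexed by all
tuples in the product of the type classes, so they do not depend on any
codebook. We may therefore apply Lemma~\ref{lem:code} separately to each
sender.

Let $\C_k\subset\U_k$ be the resulting codebooks. Let $\beta$ be the
smallest, and $\tau\geq1$ an upper bound on the largest, of the corresponding
constants. By (\ref{eq:sizes}), for large $N$,
\[
 \log|\C_k|\geq N(H(Q_k)-h_k-4\eta)-\log(2\tau N)\geq N(I_k(Q)-\delta).
\]

\emph{Decoders.} Fix $j$, and let $s\neq s'$ belong to
$\prod_{k\in\D_j}\X_k$. Their convex hulls are compact and disjoint, so a
linear functional separates them strictly. After subtracting a constant and
rescaling, we get a function $t_{ss'}:\Y_j\to[-1,1]$ with
\[
 \sum_yW_j(y|x)t_{ss'}(y)
 \begin{cases}
 \geq\sigma,&\text{if }x_{\D_j}=s,\\
 \leq-\sigma,&\text{if }x_{\D_j}=s'.
 \end{cases}
\]
There are finitely many pairs and receivers, so one $\sigma>0$ serves for all
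of them. Choose the functions so that $t_{s's}=-t_{ss'}$, and put $t_{ss}=0$.

Regard $\uu,\vv\in\prod_{k\in\D_j}\C_k$ as sequences over
$\prod_{k\in\D_j}\X_k$. We say that $\uu$ \emph{beats} $\vv$ at $\yy$ if
\[
 \sum_{i=1}^Nt_{u_iv_i}(y_i)>0.
\]
Receiver $j$ forms the set
\[
 \mathcal L_j(\yy)\equiv\prod_{k\in\D_j}\bigl(\C_k\cap\Lambda_{jk}(\yy)\bigr)
\]
and outputs the member that beats every other member. By antisymmetry there
is at most one. If there is none, the receiver outputs a fixed tuple.

\emph{Error events.} Fix the transmitted tuple
$\xx\in\C_1\times\cdots\times\C_K$ and a receiver $j$. Put
$\uu\equiv\xx_{\D_j}$ and $\cH_k\equiv\cH(a_{\xx jk})$. The sets $\cH_k$
depend on $\xx$ but not on the noise. Consider the events
\begin{align}
 &\bullet\ \xx_k\notin\Lambda_{jk}(\YY_j)\text{ for some }k\in\D_j,\tag{E1}\\
 &\bullet\ (\C_k\setminus\cH_k)\cap\Lambda_{jk}(\YY_j)\neq\emptyset
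 \text{ for some }k\in\D_j,\tag{E2}\\
 &\bullet\ \uu\text{ fails to beat some }
 \vv\in\textstyle\prod_{k\in\D_j}\cH_k\text{ with }\vv\neq\uu.\tag{E3}
\end{align}
If none occurs, then $\uu\in\mathcal L_j(\YY_j)\subset\prod_k\cH_k$ and $\uu$
beats every other member, so the receiver is correct.

We begin with (E1). Let $\mathcal S$ be the set of distributions
$\pi(x)W_j(y|x)$ with $\pi\in\Pi(Q)$. Conditional entropy is uniformly
continuous on the simplex. Hence there is $\rho>0$ such that
$H(X_k|Y_j)\leq h_k+\eta$ for all $k\in\D_j$ at every distribution within
distance $\rho$ of $\mathcal S$ in the maximum norm.

For large $N$, every distribution with marginals $Q_k^{(N)}$ is within
$\rho/2$ of $\Pi(Q)$. Otherwise a subsequence would converge to a
distribution that has marginals $Q_k$ and lies outside $\Pi(Q)$. The expected
joint type of $(\xx,\YY_j)$ is therefore within $\rho/2$ of $\mathcal S$.
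Each entry of the joint type is an average of $N$ independent indicators, so
Lemma~\ref{lem:hoeffding} gives
\begin{equation}
 \Pr(\mathrm{E1})\leq2|\Y_j|\prod_k|\X_k|\;e^{-N\rho^2/2}.
 \label{eq:e1}
\end{equation}

For (E2), the second bound in (\ref{eq:split}) gives
\begin{equation}
 \Pr(\mathrm{E2})
 \leq\sum_{k\in\D_j}\ \sum_{\vv_k\in\C_k\setminus\cH_k}a_{\xx jk}(\vv_k)
 \leq K\tau Ne^{-\eta N}.
 \label{eq:e2}
\end{equation}

For (E3), fix $\vv\neq\uu$ in $\prod_k\cH_k$. The two tuples differ in
$d>\beta N$ positions. The corresponding terms $t_{u_iv_i}(Y_{j,i})$ are
independent and lie in $[-1,1]$. Each has mean at least $\sigma$, whatever
the other senders transmit. By Lemma~\ref{lem:hoeffding}, their sum is at
most $0$ with probability at most $e^{-\sigma^2d/2}$. The first bound in
(\ref{eq:split}) now gives
\begin{equation}
 \Pr(\mathrm{E3})\leq(\tau N)^Ke^{-\sigma^2\beta N/2}.
 \label{eq:e3}
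\end{equation}

The bounds (\ref{eq:e1})--(\ref{eq:e3}) are exponentially small in $N$ and do
not depend on $\xx$. Summing over the receivers proves the theorem. \done

\subsection{Proof of Theorem \ref{thm:region}}

Let $R\in\C(\e)$ and $\delta>0$. For all large $n$, apply (\ref{eq:key}) to
the rates $[R_k-\delta]^+$, with $E\leq\frac1n\log\frac1{1-\e}$. Let
$n\to\infty$, and then let $\theta\to0$ and $\delta\to0$. Since $\R$ is
closed, $R\in\R$.

Conversely, let $R\in\R$ and $\delta>0$. Choose $n$ and an admissible $Q$
with $I_k(Q)/n\geq R_k-\delta/2$ for all $k$. Apply Lemma~\ref{lem:separate}
to $Q^m$ with loss $1$. By Lemma~\ref{lem:product}, we get a separable
network whose value of (\ref{eq:I}) is at least $mI_k(Q)-1$. One use of this
network takes $mn+1$ uses of the Gaussian network.

Theorem~\ref{thm:coding}, again with loss $1$, gives codes of length
$N(mn+1)$ with exponentially small maximal error and rates at least
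\[
 \frac{mI_k(Q)-2}{mn+1}.
\]
For a fixed large $m$, these rates exceed $R_k-3\delta/4$. Every codeword is
a concatenation of admissible sequences and is therefore admissible. Other
block lengths are reached by appending fewer than $mn+1$ zeros, which lowers
the rates by $o(1)$. This proves the second assertion, and hence
$\R\subset\C(\e)$. \done

\subsection{Proof of Theorem \ref{thm:discrete}}

The $n$-th extension of a separable network is separable. Indeed, two
distinct tuples of demanded sequences differ at some position, and taking the
marginal at that position maps their convex hulls into disjoint sets.
Applying Theorem~\ref{thm:coding} to the extensions, with arbitrary padding
for the remaining block lengths, gives $\R\subset\C(\e)$.

For the converse, assume $p>0$ and put $E\equiv\frac1n\log\frac1p$.
Lemma~\ref{lem:fano-d} gives
\[
 \Delta(R)\leq\theta b+E/\theta\qquad\text{for all }0<\theta<1.
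\]
Put $d\equiv\min\{\Delta(R),b\}$. If $d>0$, the choice $\theta=d/(2b)$ gives
$E\geq d^2/(4b)$, which is the stated bound. If $R\notin\R$, then
$([R_k-\delta]^+)_k\notin\R$ for some $\delta>0$. At those rates the bound
forces $p\to0$, so $R\notin\C(\e)$. \done

\section{Conclusion}

For Gaussian interference networks and separable discrete networks, the
maximal-error capacity region is the limiting worst-coupling region $\R$.
Below it the maximal error can be made exponentially small, and outside it
the worst success probability is exponentially small. The codes are not
practical, because the margin $\sigma$ of the pairwise tests may be very
small.

Two questions remain. One is to evaluate $\R$ in single-letter form. The
other is the average-error strong converse for the Gaussian interference
channel with arbitrary gains. Our proof does not reach it, because
Lemma~\ref{lem:fano} needs a success guarantee for every message tuple.

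\appendix

\subsection{Proof of Lemmas \ref{lem:hash} and \ref{lem:code}}
\label{app:hash}

For Lemma~\ref{lem:hash}, choose the values $A(u)$ independently and
uniformly. Fix $b$ and $w$, and let $S\equiv\sum_{u:A(u)=b}w(u)$. Since
$e^x-1\leq(e-1)x$ on $[0,1]$,
\[
 \E e^S=\prod_u\left(1+\frac{e^{w(u)}-1}B\right)
 \leq e^{(e-1)V/B}\leq e^{e-1}.
\]
Markov's inequality gives
$\Pr\{S>2+\log(B|\F|)\}\leq e^{e-3}/(B|\F|)$. There are $B|\F|$ pairs $(b,w)$
and $e^{e-3}<1$, so some $A$ works for all of them.

For Lemma~\ref{lem:code}, choose $0<\beta\leq1/2$ with
$h(\beta)+\beta\log|\X|\leq\eta$, where $h$ is the binary entropy. A Hamming
ball of radius $\beta N$ in $\X^N$ then has at most $e^{\eta N}$ points. Let
$\F$ consist of the following functions on $\U$:
\begin{itemize}
\item $\min\{1,e^{\eta N}a\}$ for each $a\in\A$;
\item the indicator of the ball of radius $\beta N$ about each point of $\U$.
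\end{itemize}
Each has sum at most $Ve^{\eta N}$, and $|\F|\leq2e^{\kappa N}|\X|^N$. Apply
Lemma~\ref{lem:hash}, with $B\leq2Ve^{\eta N}$ bins. Its bound is at most
$\tau N$, where $\tau\equiv4+2\kappa+\eta+\log|\X|$.

The largest bin has at least $|\U|/(2Ve^{\eta N})$ points, and each of the
balls contains at most $\tau N$ of them. Repeatedly select a remaining point
of this bin and delete its ball. The selected points form a set $\C$ with
properties 1) and 2). Finally, for $a\in\A$,
\[
 |\cH(a)|+e^{\eta N}\sum_{\uu\in\C\setminus\cH(a)}a(\uu)
 =\sum_{\uu\in\C}\min\{1,e^{\eta N}a(\uu)\}\leq\tau N,
\]
which gives property 3). \done

\subsection{Proof of Lemmas \ref{lem:fano} and \ref{lem:fano-d}}
\label{app:fano}

Fix $j$, $k\in\D_j$ and $\pi\in\Pi(Q)$. Draw $(\XX_1,\ldots,\XX_K)$ from
$\pi$. Given these inputs, draw each $U_l$ independently and uniformly from
the messages of sender $l$ that produce $\XX_l$. Then $U_k$ is uniform, and
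$U_k-\XX_k-\YY_j$ is a Markov chain. Let $q(m|\yy)$ be any non-negative
kernel with $\sum_mq(m|\yy)\leq1$. Data processing and the non-negativity of
divergence give
\begin{equation}
 I_\pi(\XX_k;\YY_j)\geq\log M_k-H(U_k|\YY_j)
 \geq\log M_k+\E\log q(U_k|\YY_j).
 \label{eq:kernel}
\end{equation}
We bound the last expectation conditionally on each message tuple
$(m_1,\ldots,m_K)$. Let $D_m\equiv\{\yy:\psi_{jk}(\yy)=m\}$.

In the Gaussian case, let $\ZZ'$ be an independent standard Gaussian vector
and put
\[
 q(m|\yy)\equiv\Pr\{\sqrt{1-\theta}\,\yy+\sqrt\theta\,\ZZ'\in D_m\}.
\]
Let $\bs\equiv\sum_lg_{jl}\varphi_l(m_l)$, and let $f(\zz)$ be the indicator
of $\bs+\zz\in D_{m_k}$. Then $\E f^\theta=\E f\geq p$ under the standard
Gaussian measure. With the scaled inputs, the output is
$\YY_j=\bs/\sqrt{1-\theta}+\ZZ_j$. Therefore $q(m_k|\YY_j)=T_\theta f(\ZZ_j)$,
where $T_\theta$ is the operator of Lemma~\ref{lem:reverse}(a). That lemma
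gives
\[
 \E[\log q(m_k|\YY_j)\mid m_1,\ldots,m_K]\geq\frac1\theta\log p.
\]
Averaging over the messages in (\ref{eq:kernel}) proves
Lemma~\ref{lem:fano}.

In the discrete case, put
\[
 q(m|\yy)\equiv\frac1{(1-\theta+\theta|\Y_j|)^n}
 \sum_{\yy'\in D_m}\ \prod_{i=1}^n
 \bigl((1-\theta)\mathbf 1\{y_i=y_i'\}+\theta\bigr).
\]
This kernel sums to $1$ over $m$, and its denominator is at most
$e^{n\theta b}$. Given the messages, $\YY_j$ has a product distribution
$\mu_1\times\cdots\times\mu_n$. Let $f$ be the indicator of $D_{m_k}$, so
that $\E f^\theta\geq p$. Since $\mu_i(y)\leq1$ for all $y$, we have
$q(m_k|\yy)\geq e^{-n\theta b}T_\theta f(\yy)$, where $T_\theta$ is the
operator of Lemma~\ref{lem:reverse}(b). Hence
\[
 \E[\log q(m_k|\YY_j)\mid m_1,\ldots,m_K]\geq\frac1\theta\log p-n\theta b.
\]
Together with (\ref{eq:kernel}), this proves Lemma~\ref{lem:fano-d}. \done

\subsection{Proof of Lemma \ref{lem:product}}
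\label{app:product}

Take any coupling of $Q^m$, and let $k\in\D_j$. The blocks
$\XX_k^{(1)},\ldots,\XX_k^{(m)}$ of sender $k$ are independent, so
\[
 I(\XX_k;\YY_j)
 =\sum_{i=1}^mI\bigl(\XX_k^{(i)};\YY_j,\XX_k^{(1)},\ldots,\XX_k^{(i-1)}\bigr)
 \geq\sum_{i=1}^mI\bigl(\XX_k^{(i)};\YY_j^{(i)}\bigr).
\]
The $i$-th blocks of the $K$ senders form a coupling of $Q$. Each term on the
right is therefore at least $I_k(Q)$.

For the second assertion, pad the sequences of $Q^m$ with zeros to length
$\lceil m\nu\rceil$. They become admissible, and (\ref{eq:I}) is unchanged.
Thus $(mI_k(Q)/\lceil m\nu\rceil)_k\in\R$. Let $m\to\infty$. \done

\subsection{Proof of Lemma \ref{lem:separate}}
\label{app:separate}

Append to each $\xx_k\in\mathrm{supp}\,Q_k$ a real label $v_k(\xx_k)$ with
$|v_k(\xx_k)|\leq\sqrt{P_k}$. This gives property 1). We require that, for
every $j$,
\begin{equation}
 \sum_kg_{jk}v_k(\xx_k)\neq\sum_kg_{jk}v_k(\xx_k')
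 \qquad\text{whenever }\xx_{\D_j}\neq\xx'_{\D_j}.
 \label{eq:labels}
\end{equation}
The difference of the two sides is a linear form in the labels. It is not the
zero form, because $\xx_k\neq\xx_k'$ and $g_{jk}\neq0$ for some $k\in\D_j$.
Only finitely many hyperplanes must be avoided, so suitable labels exist. The
couplings are the same as before and each receiver has one more observation,
so $I_k(Q)$ does not decrease.

Fix $j$, and let $\Gamma$ be the finite set of values of the left side of
(\ref{eq:labels}). The functions $t\mapsto\Phi(t-\gamma)$, $\gamma\in\Gamma$,
are linearly independent. Indeed, differentiating a linear relation and
dividing by the normal density gives a relation among the distinct
exponentials $e^{\gamma t}$. These functions therefore remain linearly
independent on some finite set of thresholds $t$.

Quantize the last output symbol at those thresholds. The distributions of the
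quantized symbol, for the different means $\gamma\in\Gamma$, are linearly
independent. By (\ref{eq:labels}), different values of $\xx_{\D_j}$ give
disjoint sets of means, and so their convex hulls are disjoint. The same
holds for any finite partition of $\Real^{n+1}$ that refines this quantizer.
This gives property 2).

Take an increasing sequence of such partitions that generates the Borel sets,
and let $[\YY_j]_r$ be the cell of the $r$-th partition containing $\YY_j$.
For $k\in\D_j$, the function
\[
 F_r(\pi)\equiv H_\pi(\XX_k|[\YY_j]_r)
\]
is continuous on the compact set $\Pi(Q)$. As $r\to\infty$, it decreases to
$H_\pi(\XX_k|\YY_j)$ by martingale convergence. This limit is at most
$H(Q_k)-I_k(Q)$. The compact sets
\[
 \{\pi:F_r(\pi)\geq H(Q_k)-I_k(Q)+\delta\}
\]
thus decrease to the empty set, so they are empty for large $r$. Taking $r$
large enough for all pairs $(j,k)$ gives property 3). \done

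\subsection{Standard Inequalities}

The first lemma is reverse hypercontractivity with one exponent equal to
zero.

\begin{lem}[\cite{B82}\cite{MOS13}; see also \cite{LHV20}]
\label{lem:reverse}
Let $0<\theta<1$. In each of the following settings, every bounded measurable
$f\geq0$ satisfies
\[
 \E_\mu\log T_\theta f\geq\frac1\theta\log\E_\mu f^\theta.
\]
\begin{enumerate}
\item[(a)] $\mu$ is the standard Gaussian measure on $\Real^n$, and
$T_\theta f(\zz)\equiv\E f(\sqrt{1-\theta}\,\zz+\sqrt\theta\,\ZZ')$ with
$\ZZ'\sim\mu$.
\item[(b)] $\mu=\mu_1\times\cdots\times\mu_n$ is a product measure on a
finite set, and $T_\theta f(\yy)\equiv\E f(\YY')$. Here, independently for
each $i$, $Y_i'$ equals $y_i$ with probability $1-\theta$ and is otherwise
drawn from $\mu_i$.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Chapter 2]{CK11}}]
\label{lem:types}
The class of a type $Q$ in $\X^N$ has at least $(N+1)^{-|\X|}e^{NH(Q)}$
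members. For $\yy\in\Y^N$ and $h\geq0$, at most $(N+1)^{|\X||\Y|}e^{Nh}$
sequences $\uu\in\X^N$ satisfy $H(\uu|\yy)\leq h$.
\end{lem}

\begin{lem}[\cite{H63}]
\label{lem:hoeffding}
Let $S$ be a sum of $d$ independent random variables, each taking values in
an interval of length $\ell$. For $t>0$, both $\Pr\{S-\E S\geq t\}$ and
$\Pr\{S-\E S\leq-t\}$ are at most $\exp(-2t^2/(d\ell^2))$.
\end{lem}

\end{document}
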